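\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Acal{{\mathcal A}}
\newcommand\Mcal{{\mathcal M}}

\begin{document}

\title[Synchronous correlations and orthogonality]
{Synchronous correlations, orthogonality and Connes' embedding conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{DP}, Dykema and Paulsen showed that Connes' embedding conjecture
amounts to the density of the synchronous quantum correlation matrices among
their commuting counterparts. Their argument rests on Kirchberg's theorem
about moments of unitaries. In this paper we give a short proof that needs
only textbook facts about II$_1$-factors. The embedding is obtained from a
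one-line computation with orthogonal projections in $2\times2$ matrices,
without Kirchberg's theorem, Jordan homomorphisms or microstates.
\end{abstract}

\maketitle

\section{Introduction}

A synchronous correlation is a table of probabilities for the answers of two
players who never disagree when they are asked the same question.

In \cite{PSSTW} the synchronous correlations of quantum players were
identified with the second moments $\tau(ef)$ of projections under a trace.
Using this, Dykema and Paulsen \cite[Theorem~3.7]{DP} proved that Connes'
embedding conjecture is equivalent to the equalities
\[
  \overline{C^s_q(n,m)}=C^s_{qc}(n,m),\qquad n,m\ge1.
\]
To derive these equalities from the conjecture is a matter of lifting
projections. This was done with microstates in \cite{DP}, and more directly
by Frei \cite{Frei}, who used a lemma of Kim, Paulsen and Schafhauser
\cite{KPS}.

The converse is the harder half, since an embedding must respect moments of
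all orders and a correlation records only those of order two. In \cite{DP},
and again in the treatment of Musat and R{\o}rdam \cite{MR}, this step is
supplied by Kirchberg's unitary moment criterion
\cite[Proposition~4.6]{Ki93}; see also \cite[Theorem~7]{Oz}. The usual proof
of the criterion turns the moments into a linear isometry, shows that this
isometry is a Jordan homomorphism, and then invokes the decomposition of
Jordan homomorphisms into multiplicative and anti-multiplicative parts
\cite{JR,St}. More recently, Chen and Zhao \cite{CZ} related correlations to
embeddable traces by encoding finite presentations of C$^*$-algebras in
synchronous correlations.

In this paper, we prove the Dykema--Paulsen theorem directly. We keep
Kirchberg's idea of forming an isometry, but we build it from the projections
of $M_2(\Mcal)$, where $\Mcal$ is the factor to be embedded. This isometry
preserves orthogonality, and we observe that, as a result, its values on the
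upper right corner give a module over $\Mcal$. The action on this module is
the embedding. No unitary approximation, Jordan identity or encoding of
relations is needed. Connes' conjecture is now known to be false
\cite{JNVWY}; we make no use of this, and the argument applies to one factor
at a time (Remark~\ref{rem:local}).

\section{Quantum correlation matrices and traces}
\label{sec:corr}

Suppose that Alice and Bob each receive one of $n$ questions and return one
of $m$ answers. A {\bf measurement} is an $m$-tuple of projections with sum
$1$. A {\bf commuting quantum strategy} consists of a unit vector $\psi$ in a
Hilbert space $H$ and measurements $(E_{x,i})_i$ and $(F_{y,j})_j$ on $H$,
for $1\le x,y\le n$, such that every $E_{x,i}$ commutes with every $F_{y,j}$.
Its {\bf correlation matrix} is
\[
  p(i,j|x,y)=\langle E_{x,i}F_{y,j}\psi,\psi\rangle,
\]
and $p$ is {\bf synchronous} if $p(i,j|x,x)=0$ whenever $i\ne j$. The
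synchronous matrices obtained in this way form the set $C^s_{qc}(n,m)$. The
subset $C^s_q(n,m)$ comes from the strategies in which $H=H_A\otimes H_B$ is
finite dimensional, with Alice's projections acting on the first factor and
Bob's on the second.

By a {\bf tracial algebra} we mean a von Neumann algebra $\Acal$ with a
faithful normal tracial state, always written $\tau$. It is {\bf separable}
if its predual is. We write $L^2(\Acal)$ for its completion in the norm
$\|a\|_2=\tau(a^*a)^{1/2}$. We say that $p$ is {\bf realized in $\Acal$} if
there are measurements $(e_{x,i})_i$ in $\Acal$ such that
\[
  p(i,j|x,y)=\tau(e_{x,i}e_{y,j}).
\]
The following description is due to Paulsen, Severini, Stahlke, Todorov and
Winter. We recall their argument for completeness.

\begin{thm}[\cite{PSSTW}]\label{thm:traces}
Every $p\in C^s_{qc}(n,m)$ is realized in a separable tracial algebra, which
can be chosen finite dimensional if $p\in C^s_q(n,m)$. Conversely, every $p$
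realized in a tracial algebra lies in $C^s_{qc}(n,m)$, and every $p$ realized
in a matrix algebra lies in $C^s_q(n,m)$.
\end{thm}

\begin{proof}
In a strategy for a synchronous $p$, both $\langle E_{x,i}\psi,\psi\rangle$
and $\langle F_{x,i}\psi,\psi\rangle$ equal $p(i,i|x,x)$, so
$\|E_{x,i}\psi-F_{x,i}\psi\|^2=0$. Hence, for $w$ in the C$^*$-algebra
generated by Alice's projections,
\[
  \langle wE_{x,i}\psi,\psi\rangle=\langle wF_{x,i}\psi,\psi\rangle
  =\langle w\psi,F_{x,i}\psi\rangle=\langle E_{x,i}w\psi,\psi\rangle .
\]
Thus $\psi$ defines a tracial state on this C$^*$-algebra, with value
$p(i,j|x,y)$ at $E_{x,i}E_{y,j}$. Its GNS representation generates the
required tracial algebra.

Conversely, let Alice and Bob act on $L^2(\Acal)$ by left and right
multiplication by the $e_{x,i}$, with $\psi=1$. If $\Acal=M_d(\Cpx)$, then
$L^2(\Acal)\cong\Cpx^d\otimes\Cpx^d$, and left and right multiplications act
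on the first and second factors, respectively.
\end{proof}

\section{Orthogonality, correlation matrices and Connes' embedding conjecture}
\label{sec:CEC}

Let $R$ be the hyperfinite II$_1$-factor, generated by the increasing union
of the matrix algebras $M_2(\Cpx)^{\otimes d}$, and fix a free ultrafilter
$\omega$ on $\mathbb N$. The tracial algebra $R^\omega$ is the quotient of
$\ell^\infty(\mathbb N,R)$ by the ideal of sequences with
$\lim_\omega\|a_k\|_2=0$. {\bf Connes' embedding conjecture} \cite{C76} is
the statement that every separable II$_1$-factor embeds in $R^\omega$. Here
an embedding is a unital trace-preserving $*$-homomorphism; such a map is
automatically injective and normal.

We will use the following standard facts; see, for example, \cite{AP}.
\begin{enumerate}[(a)]
\item Every finite dimensional tracial algebra embeds in $R$. Every separable
tracial algebra embeds in a separable II$_1$-factor (take its free product
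with $R$).
\item Transposition of matrices induces a $*$-anti-automorphism of $R$, and
hence of $R^\omega$.
\item If $r\in R^\omega$ is a nonzero projection, then
$rR^\omega r\cong R^\omega$ (represent $r$ by nonzero projections $r_k$, and
use $r_kRr_k\cong R$).
\item A II$_1$-factor has only one tracial state, so every unital
$*$-homomorphism from it to $R^\omega$ is an embedding.
\end{enumerate}
Recall also that, by the spectral theorem, the projections of a von Neumann
algebra span a norm dense subspace.

We begin with the passage from correlations to embeddings, which takes two
lemmas. The first one assembles the approximating projections into a linear
map. Linear extensions of this kind appear in Kirchberg's argument, and also
in algebraic proofs of Wigner's theorem \cite{Mo}; see \cite{QWWY} for a
Wigner theorem for factors.

\begin{lemma}\label{lem:map}
Let $\Acal$ be a separable tracial algebra. Suppose that, for every $n$, each
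correlation matrix with $n$ questions and two answers that is realized in
$\Acal$ lies in $\overline{C^s_q(n,2)}$. Then there is an injective, unital,
positive linear map $\phi:\Acal\to R^\omega$ taking projections to
projections.
\end{lemma}

\begin{proof}
Choose a $\|\cdot\|_2$-dense sequence $f_1,f_2,\ldots$ in the set of
projections of $\Acal$. For each $k$, apply the hypothesis to the
measurements $(f_x,1-f_x)$, $x\le k$. By Theorem~\ref{thm:traces} and (a), we
get projections $g_{x,k}\in R$ with
\[
  |\tau(g_{x,k}g_{y,k})-\tau(f_xf_y)|<1/k,\qquad(x,y\le k).
\]
Set $g_{x,k}=0$ for $x>k$. The sequences $(g_{x,k})_k$ represent projections
$g_x\in R^\omega$ with $\tau(g_xg_y)=\tau(f_xf_y)$. Thus $f_x\mapsto g_x$
preserves inner products, and extends to a linear isometry
$\phi:L^2(\Acal)\to L^2(R^\omega)$.

The projections of a tracial algebra form a closed subset of its $L^2$-space,
so $\phi$ takes all projections to projections. The projection $\phi(1)$ has
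$2$-norm one, so it is $1$. Finally, if $0\le a\le1$ in $\Acal$, then binary
expansion gives $a=\sum_{j\ge1}2^{-j}e_j$ for spectral projections $e_j$ of
$a$. Hence $\phi(a)=\sum_{j\ge1}2^{-j}\phi(e_j)$ is a positive element of
$R^\omega$, and so $\phi$ restricts to a positive map $\Acal\to R^\omega$.
\end{proof}

The second lemma is the main point of the paper. The way that $e$ and $1-e$
are played against each other in its proof is a familiar device in the study
of maps preserving zero products \cite{CKL,Br}.

\begin{lemma}\label{lem:corner}
Let $\Mcal$ be a II$_1$-factor and let $\phi:M_2(\Mcal)\to R^\omega$ be an
injective, unital, positive linear map taking projections to projections.
Then $\Mcal$ embeds in $R^\omega$.
\end{lemma}

\begin{proof}
Being positive, $\phi$ is bounded and preserves adjoints. For a projection
$f$ and an element $z$ of $M_2(\Mcal)$, we have
\begin{equation}\label{eq:orth}
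  fz=zf=0\quad\Longrightarrow\quad\phi(f)\phi(z)=0 .
\end{equation}
Indeed, if $z$ is a projection, then $\phi(f)$ and $\phi(z)$ are projections
whose sum is a projection, so they are orthogonal. The general case follows,
since $(1-f)M_2(\Mcal)(1-f)$ is the closed span of its projections.

For $a,b\in\Mcal$, put
\[
  \alpha(a)=\phi\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad
  \beta(b)=\phi\begin{pmatrix}0&b\\0&0\end{pmatrix},\qquad
  \gamma(b)=\alpha(1)\beta(b).
\]
We may assume that $\gamma(1)\ne0$. To see this, note that $\phi$ preserves
the self-adjoint unitaries $2f-1$, so $\beta(1)+\beta(1)^*$ is unitary. As
$\alpha(1)\ne0$, one of $\alpha(1)\beta(1)$ and $\beta(1)\alpha(1)$ is
nonzero. In the second case, compose $\phi$ with the transposition in (b).

Let $e\in\Mcal$ be a projection and let $b\in\Mcal$. By \eqref{eq:orth}, both
$\alpha(e)\beta((1-e)b)$ and $\alpha(1-e)\beta(eb)$ are zero. Since
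$\alpha(e)$ is a subprojection of $\alpha(1)$, this gives
\[
  \alpha(e)\gamma(b)=\alpha(e)\beta(b)=\alpha(e)\beta(eb)
  =\alpha(1)\beta(eb)=\gamma(eb).
\]
By linearity and continuity,
\begin{equation}\label{eq:module}
  \alpha(a)\gamma(b)=\gamma(ab),\qquad(a,b\in\Mcal).
\end{equation}

Let $r\in R^\omega$ be the supremum of the range projections of the operators
$\gamma(b)$, $b\in\Mcal$. Then $r\ne0$. By \eqref{eq:module}, the range of
$r$ is invariant under the self-adjoint set $\alpha(\Mcal)$, so $r$ commutes
with this set. Also by \eqref{eq:module}, we have
$\alpha(a)\alpha(a')=\alpha(aa')$ and $\alpha(1)=1$ on the range of each
$\gamma(b)$, and hence on the range of $r$. Thus $a\mapsto\alpha(a)r$ is a
unital $*$-homomorphism $\Mcal\to rR^\omega r$. By (c) and (d), $\Mcal$
embeds in $R^\omega$.
\end{proof}

For the other direction we need the following part of
\cite[Theorem~3.6]{KPS}. We prove it by lifting, as in \cite{Frei}. Treating
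each measurement as a single self-adjoint operator lets us avoid
orthogonalizing its projections one at a time.

\begin{prop}\label{prop:closure}
A correlation matrix lies in $\overline{C^s_q(n,m)}$ if and only if it is
realized in $R^\omega$.
\end{prop}

\begin{proof}
Suppose that $p_k\to p$ with $p_k\in C^s_q(n,m)$. By
Theorem~\ref{thm:traces} and (a), each $p_k$ is realized in $R$. The
resulting sequences of measurements realize $p$ in $R^\omega$.

Conversely, let the measurements $(e_{x,i})_i$ realize $p$ in $R^\omega$.
Represent $h_x=\sum_{j=1}^m j\,e_{x,j}$ by a bounded sequence $(h_{x,k})_k$
of self-adjoint elements of $R$. By Kaplansky's density theorem, we may take
$h_{1,k},\ldots,h_{n,k}$ in a common matrix algebra
$M_2(\Cpx)^{\otimes d(k)}$. Let $h'_{x,k}$ be obtained from $h_{x,k}$ by
rounding each eigenvalue to a nearest point of $\{1,\ldots,m\}$. The function
$\delta(t)=\operatorname{dist}(t,\{1,\ldots,m\})$ is continuous, so
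\[
  \lim_\omega\|h_{x,k}-h'_{x,k}\|_2=\lim_\omega\|\delta(h_{x,k})\|_2
  =\|\delta(h_x)\|_2=0 .
\]
Thus $(h'_{x,k})_k$ also represents $h_x$. Let $L_i$ be a polynomial that is
$1$ at $i$ and $0$ at the other points of $\{1,\ldots,m\}$. Then
$(L_i(h'_{x,k}))_i$ is a measurement in $M_2(\Cpx)^{\otimes d(k)}$, and
$(L_i(h'_{x,k}))_k$ represents $L_i(h_x)=e_{x,i}$. Hence $p$ is the limit
along $\omega$ of correlation matrices realized in matrix algebras, and these
lie in $C^s_q(n,m)$ by Theorem~\ref{thm:traces}.
\end{proof}

We can now prove the theorem of Dykema and Paulsen, which is the equivalence
of (i) and (ii) below. The proof also shows that two answers suffice, a
refinement found in \cite{MR,Ha,Ru}.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item every separable II$_1$-factor embeds in $R^\omega$;
\item $\overline{C^s_q(n,m)}=C^s_{qc}(n,m)$ for all $n$ and $m$;
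\item $\overline{C^s_q(n,2)}=C^s_{qc}(n,2)$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). By (a), every separable tracial algebra embeds in $R^\omega$. So,
by Theorem~\ref{thm:traces}, $C^s_{qc}(n,m)$ consists exactly of the
correlation matrices realized in $R^\omega$, and
Proposition~\ref{prop:closure} gives (ii). Clearly (ii) implies (iii).

Assume (iii), and let $\Mcal$ be a separable II$_1$-factor. By
Theorem~\ref{thm:traces}, the algebra $\Acal=M_2(\Mcal)$ satisfies the
hypothesis of Lemma~\ref{lem:map}. Applying Lemma~\ref{lem:corner} to the
resulting map, we see that $\Mcal$ embeds in $R^\omega$.
\end{proof}

\begin{remark}\label{rem:local}
By \cite{JNVWY}, the three statements are false, but the lemmas retain their
content. They show that for each separable II$_1$-factor $\Mcal$ that does
not embed in $R^\omega$, there is an $n$ for which an element of
$C^s_{qc}(n,2)\setminus\overline{C^s_q(n,2)}$ is realized in $M_2(\Mcal)$.
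\end{remark}

\begin{remark}
The reason for passing to $M_2(\Mcal)$ is that \eqref{eq:orth} requires a
product to vanish in both orders. In $\Mcal$, the product of $e$ and $(1-e)b$
generally vanishes in only one order, and moving $(1-e)b$ to the upper right
corner makes it vanish in the other as well. The use of matrix units to
separate homomorphisms from anti-homomorphisms goes back to Jacobson and
Rickart \cite{JR}, and the statement of Lemma~\ref{lem:corner} can also be
deduced from St{\o}rmer's decomposition theorem \cite{St}. What is offered
here is its direct proof through \eqref{eq:module}, and the resulting route
to Theorem~\ref{thm:main}.
\end{remark}

\end{document}
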